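\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exact weak-drive dynamics of a quantum spin in a bath of ultracold fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Rabi dynamics of a static impurity with contact interactions in an ideal Fermi gas at zero temperature. We prove that, for weak driving, the time-dependent magnetization converges to that of the ohmic spin-boson model. The result holds in the thermodynamic limit, for every scattering length, and on both the ground-state and the metastable branch. We obtain the cutoff of the spin-boson model in closed form, so that no fitting parameter remains. It equals $5.778E_F$ at unitarity, and it diverges when the metastable branch approaches unitarity. We also prove that the inverted magnetization near the metastable resonance survives for a diverging number of Rabi periods, although the ground state is not inverted.
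\end{abstract}

\maketitle

An impurity in a Fermi sea is among the simplest systems in which a quantum degree of freedom is dressed by infinitely many excitations~\cite{anderson,nd}. Ultracold mixtures make this dressing visible in real time, through Ramsey interferometry~\cite{knap12,cetina,schmidt} and Rabi oscillations~\cite{kohstall,vivanco}. For a static impurity, Knap, Abanin, and Demler~\cite{kad} proposed that the driven spin behaves as an ohmic spin-boson model~\cite{leggett}, whose Rabi frequency is a nontrivial power of the drive strength. This power law has since been studied variationally~\cite{adlong} and compared with measurements on a Li-Cs mixture~\cite{rautenberg}.

Two questions have remained open. First, the equivalence has not been proved. It rests on bosonization~\cite{guinea}, on long-time approximations to the fermion determinant~\cite{ay,combescot}, and on lattice simulations. When a bound state exists, it also requires discarding rapidly oscillating terms~\cite{kad}, even though the metastable resonance lies inside a continuum. Second, the equivalence fixes only an exponent. The spin-boson cutoff $\omega_c$ was fitted in Ref.~\cite{kad}, and the prefactor of the power law was adjusted to the data in Ref.~\cite{rautenberg}. Here we settle both questions.

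Let $a$ be the scattering length and $\delta_F=-\arctan k_Fa$. The drive can be tuned to two branches, which we label by the particle number $\beta$ that the impurity attracts:
\begin{equation}
\beta=\begin{cases}
\frac12+\frac1\pi\arctan\frac1{k_Fa} & \text{ground state, any } 1/a,\\[2pt]
\delta_F/\pi & \text{metastable, } a>0 .
\end{cases}
\end{equation}
Thus $-\frac12<\beta<1$, and $\alpha=\beta^2/2$ gives the couplings proposed in Ref.~\cite{kad}. We find that a single formula determines the cutoff on both branches,
\begin{align}
\Big(\frac{4E_F}{\omega_c}\Big)^{\beta^2}&=G(1+\beta)\,G(1-\beta)\,e^{\int_0^\beta g(\zeta)d\zeta},\label{eq:wc}\\
g(\zeta)&=\pi\zeta\,(4\zeta\cot2\pi\zeta+\tan\pi\zeta),\nonumber
\end{align}
where $G$ is the Barnes function. The whole time evolution at drive strength $\Omega_0$ is then governed by the scale
\begin{equation}
\Omega_r=\Omega_0\,(\Omega_0/\omega_c)^{\alpha/(1-\alpha)} .\label{eq:Or}
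\end{equation}

\textbf{Model.---}We set $\hbar=2m=1$, so that $E_F=k_F^2$ and $v_F=2k_F$. The impurity sits at the center of a sphere of radius $L$, and only $s$ waves couple to it. Their radial Hamiltonian is $h_\sigma=-\partial_x^2$ with $u(L)=0$ and
\[
u(0)=0\quad(\da),\qquad u'(0)=-u(0)/a\quad(\ua).
\]
With $\hat H_\sigma$ the second quantization of $h_\sigma$ and $P_\sigma=\ket\sigma\bra\sigma$,
\begin{equation}
H=P_\da\hat H_\da+P_\ua(\hat H_\ua-\Delta)+\Omega_0\sigma_x .
\end{equation}
The initial state $\Psi=\ket\da\ket{\mathrm{FS}}$ contains $N$ $s$-wave fermions, with $k_FL=\pi(N+\frac12)$. We ask for the population $n_\ua(t)=\langle P_\ua(t)\rangle$.

For $a>0$, $h_\ua$ has a bound state $b$ at $E_b=-1/a^2$, up to corrections exponentially small in $L$. The resonances lie at $\Delta=E_*$. For $a<0$ and on the metastable branch,
\[
E_*=\frac1\pi\int_0^{E_F}\arctan(a\sqrt E)\,dE .
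\]
On the ground-state branch at $a>0$ one adds $E_b-E_F$, and $E_*=-E_F/2$ at unitarity. The bias is $\epsilon=E_*-\Delta$.

\textbf{Equivalence to the spin-boson model.---}We compare $H$ with
\begin{align*}
H_{\rm SB}={}&\sum_q\omega_qb_q^\dag b_q+\Omega_0\sigma_x\\
&+P_\ua\Big[\epsilon+\sum_q\big(\gamma_q(b_q+b_q^\dag)+\gamma_q^2/\omega_q\big)\Big],
\end{align*}
where $\sum_q\gamma_q^2\delta(\omega-\omega_q)=2\alpha\omega e^{-\omega/\omega_c}$. The spin starts in $\ket\da$ and the bosons in their vacuum.

\emph{Theorem.} Fix $k_F$, $a$, and a branch. Let $\Omega_0\to0$ with $\epsilon/\Omega_r$ fixed and with $L\Omega_r\to\infty$ at any rate. Then
\begin{equation}
n_\ua(s/\Omega_r)\to\mathcal P_\alpha(s,\epsilon/\Omega_r)\label{eq:thm}
\end{equation}
uniformly on bounded intervals of $s$. The function $\mathcal P_\alpha$ is the corresponding limit for $H_{\rm SB}$, with $\alpha=\beta^2/2$ and $\omega_c$ given by Eq.~\eqref{eq:wc}.

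In particular, $L\to\infty$ may be taken first. We write $T=1/\Omega_r$, so that $\Omega_0T=(\omega_cT)^\alpha$, and use $C$ for constants independent of $T$ and $L$.

On the metastable branch we first consider an auxiliary Hamiltonian $\tilde H$, in which a term $\Lambda\ket b\bra b$ added to $h_\ua$ lifts the bound level to $2E_F$. On the ground-state branch $\tilde H=H$. Let $\cE_\sigma$ be the minimum of $\hat H_\sigma-E_F\hat N$ in this auxiliary model, and set $K_\sigma=\hat H_\sigma-E_F\hat N-\cE_\sigma\ge0$. We drop the conserved term $E_F\hat N+\cE_\da$ from both $H$ and $\tilde H$. Then
\[
\tilde H=P_\da K_\da+P_\ua(K_\ua+\epsilon_L)+\Omega_0\sigma_x,
\]
with $\epsilon_L=\epsilon+O(1/L)$. A spin path that flips at imaginary times $t_1<\dots<t_{2n}$ has the weight
\[
W=\bra{\mathrm{FS}}e^{-(t_{2n}-t_{2n-1})K_\ua}\cdots e^{-(t_2-t_1)K_\ua}\ket{\mathrm{FS}},
\]
in which $K_\ua$ and $K_\da$ alternate. The theorem follows from three statements, proved in the Supplemental Material.

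\emph{Lemma 1.} For $0<t\le L/v_F$,
\begin{equation}
\|e^{-tK_\da}e^{-tK_\ua}\|\le Ct^{-\alpha}.\label{eq:L1}
\end{equation}

\emph{Lemma 2.} For $t_j=Ts_j$ with fixed distinct $s_j$,
\begin{equation}
(\omega_cT)^{2n\alpha}\,W\to\prod_{i<j}|s_i-s_j|^{2\alpha(-1)^{i+j}} .\label{eq:L2}
\end{equation}

\emph{Lemma 3.} On the metastable branch, uniformly for $0\le t\le T(E_FT)^{1/8}$,
\begin{equation}
\|(e^{-iHt}-e^{-i\tilde Ht})\Psi\|\to0 .\label{eq:L3}
\end{equation}

Lemma 1 is the central estimate. It bounds the overlap of \emph{all} low-energy states of the two Fermi seas with the sharp exponent. Lemma 2 establishes the Coulomb gas of Anderson and Yuval~\cite{ay}, including the bound state and the exact fugacity.

\emph{Proof of the theorem.} Consider
\[
F(z_1,z_2)=\bra\Psi e^{-z_1T\tilde H}P_\ua e^{-z_2T\tilde H}\ket\Psi
\]
for real $z_1,z_2>0$, put $z=z_1+z_2$, and expand in $\Omega_0$. Since $K_\da\ket{\mathrm{FS}}=0$, we may give the first and last $\da$ intervals the length $zT$. We assign half of each interval to each adjacent flip. Lemma 1 then gives
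\[
(\Omega_0T)^{2n}|W|\le\prod_{j=1}^{2n}C\,(l_{j-1}^{-\alpha}+l_j^{-\alpha}),
\]
with $l_j=s_{j+1}-s_j$ and $l_0=l_{2n}=z$. Each $l_j$ occurs with a power of at most $2\alpha<1$. By Dirichlet's integral, the term of order $2n$ is therefore at most
\begin{equation}
e^{|\epsilon_L|Tz}\,(Cz^{1-\alpha})^{2n}/\Gamma\big(1+2n(1-\alpha)\big).\label{eq:dom}
\end{equation}
Lemma 2 and dominated convergence now show that $F$ converges to the Coulomb-gas series
\[
\sum_{n\ge1}\int d^{2n}s\;e^{-\frac{\epsilon}{\Omega_r}\sum_j(s_{2j}-s_{2j-1})}\prod_{i<j}|s_i-s_j|^{2\alpha(-1)^{i+j}} .
\]
The integral runs over $0<s_1<\dots<s_{2n}<z$, restricted to paths that are $\ua$ at time $z_2$.

The bound \eqref{eq:dom} also holds without $P_\ua$, so it controls $\|e^{-zT\tilde H}\Psi\|$. Hence $F$ is analytic and locally bounded for $\mathrm{Re}\,z_{1,2}>0$, uniformly in $T$. By Vitali's theorem it converges locally uniformly there, to a limit fixed by its values at real arguments. The same bound gives
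\begin{equation}
\|(e^{-\delta T\tilde H}-1)\Psi\|\le C\delta^{1-\alpha}\qquad(0<\delta\le1).\label{eq:tight}
\end{equation}
The real-time population $F(-is,is)$ thus differs from $F(\delta-is,\delta+is)$ by $O(\delta^{1-\alpha})$, uniformly in $T$ and $s$. Letting $T\to\infty$ and then $\delta\to0$ proves convergence for $\tilde H$, and Lemma 3 transfers it to $H$.

The argument applies verbatim to $H_{\rm SB}$. There $W=\prod_{i<j}(1+\omega_c|t_i-t_j|)^{2\alpha(-1)^{i+j}}$, which obeys Eq.~\eqref{eq:L2}. The norm in Eq.~\eqref{eq:L1} is attained on coherent states and equals $\exp[-\alpha\int_0^\infty e^{-\omega/\omega_c}\tanh(\omega t)\,d\omega/\omega]\le Ct^{-\alpha}$. The two limits therefore coincide. $\square$

\textbf{Resonant driving $(\epsilon=0)$.---}By the theorem, every frequency or damping rate of the limiting oscillation equals $\Omega_r$ times a function of $\alpha$ alone. At unitarity, $\alpha=1/8$ and
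\begin{equation}
\omega_c=\frac{E_F}{[G(\frac12)G(\frac32)]^{4}}\approx5.778\,E_F,
\end{equation}
so that $\Omega_r\approx\Omega_0(\Omega_0/5.778E_F)^{1/7}$.

Two limits provide independent checks of Eq.~\eqref{eq:wc}. For $\beta\to0$ it gives $\omega_c=4e^{\gamma}E_F$, with $\gamma$ Euler's constant, in agreement with second-order perturbation theory in $a$. For $\beta\to1$ it gives $1/\omega_c\simeq2k_Fa^3/\pi$. This is the squared overlap of $b$ with the energy-normalized free wave at $E_F$, as expected when the drive simply moves one fermion into the bound state. It quantifies the weak coupling to small molecules noted in Ref.~\cite{kad}.

The metastable branch behaves differently near unitarity. As $k_Fa\to+\infty$, both branches have $\alpha\to1/8$, but Eq.~\eqref{eq:wc} gives
\begin{equation}
\frac{\omega_c^{-2\alpha}|_{\rm metastable}}{\omega_c^{-2\alpha}|_{\rm ground}}\simeq\frac2{k_Fa}.
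\end{equation}
The metastable Rabi scale therefore carries an extra factor $(2/k_Fa)^{4/7}$, which cannot be inferred from the exponent. Here the weak-drive limit is taken before $a\to\infty$.

Results for the spin-boson model~\cite{leggett,lesage} now become absolute predictions. For example, the noninteracting-blip approximation used in Ref.~\cite{kad} gives the Rabi frequency
\[
\Omega\approx\Omega_r\,[4\,\Gamma(1-2\alpha)\cos\pi\alpha]^{\frac1{2-2\alpha}}\sin\frac{\pi}{2-2\alpha}.
\]
The factor multiplying $\Omega_r$ is approximate, while $\Omega_r$ itself is exact.

\textbf{Detuned driving $(\epsilon\ne0)$.---}Lemma 1 also controls times much longer than $T$. Insert $(K+\lambda)^{-1/2}=\int_0^\infty e^{-t(K+\lambda)}dt/\sqrt{\pi t}$ for both spin states. Since $\alpha<1/2$, we obtain
\[
\|(K_\da+\lambda)^{-1/2}(K_\ua+\lambda)^{-1/2}\|\le C\lambda^{\alpha-1}
\]
for $\lambda\ge v_F/L$. Choosing $\lambda$ to be a large multiple of $\Omega_r$ yields
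\begin{equation}
\tilde H\ge\tfrac12(P_\da K_\da+P_\ua K_\ua)+\epsilon_LP_\ua-C\Omega_r,\label{eq:form}
\end{equation}
with $C$ independent of $\epsilon$. The energy $\bra\Psi\tilde H\ket\Psi=0$ is conserved under $\tilde H$. On the metastable branch with $\epsilon>0$, Lemma 3 thus implies
\begin{equation}
n_\ua(t)\le C\,\Omega_r/\epsilon+o(1),\qquad \Omega_rt\le(E_F/\Omega_r)^{1/8}.
\end{equation}
For large $\epsilon/\Omega_r$ the spin stays in $\ket\da$ during a diverging number of Rabi periods. This establishes the inversion predicted in Ref.~\cite{kad} within that time window.

The inversion is not an equilibrium property. At these detunings the $\ua$ sea with the bound state filled lies about $\omega_0=E_F-E_b$ below all $\da$ states. The ground state of $H$ therefore has $n_\da=O(\Omega_0+1/L)$. The golden rule suggests that the inversion decays at a rate of order $\Omega_0^2/E_F$, but we have not proved this.

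\textbf{Summary and discussion.---}We have shown that a weakly driven static impurity realizes the ohmic spin-boson model exactly, and we have computed all parameters of that model. On the ground-state branch the theorem extends to a bath of $N_c$ identical components, because weights and norms factorize. The cutoff is unchanged, $E_*$ and $\alpha$ are multiplied by $N_c$, and the condition is $N_c\beta^2<1$.

The theorem is asymptotic in the drive and assumes zero temperature, zero range, and infinite impurity mass. Present Li-Cs experiments operate near a quarter of the Fermi temperature~\cite{rautenberg}, so a quantitative test of Eq.~\eqref{eq:wc} requires colder samples. Couplings $\alpha\ge1/2$, including the localization transition, and the limit $t\to\infty$ at fixed drive are not covered.

\newpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
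\begin{center}
\large\textbf{Supplemental material}
\end{center}

Throughout, $\cO=(z_-,E_F)$ is the range of occupied energies. On the ground-state branch $z_-<0$ lies below the spectrum. On the metastable branch $z_-=E_b/2$, so that the bound level is excluded.

\section{Bound on the overlap of low-energy states}

We prove Lemma 1 with an imaginary gauge transformation. The idea goes back to McBryan and Spencer~\cite{ms} and, for fermions, to Koma and Tasaki~\cite{kt}. To reach the sharp exponent we let the transformation depend on imaginary time and combine it with an accurate energy estimate.

\emph{Gauge transformation.} Let the spin be $\ua$ for $-t<\tau<0$ and $\da$ for $0<\tau<t$. Put $R=v_Ft$ and
\[
q(x,\tau)=-\beta\,\chi(r/R)\ln(R/r),\qquad r=(x^2+v_F^2\tau^2+\ell^2)^{1/2}.
\]
Here $\chi$ is smooth, equals 1 on $[0,\frac12]$, and vanishes beyond 1, and $\ell$ is a large constant. We may assume $R\ge2\ell$, since the norm never exceeds one.

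Multiply the evolving state by $e^{\hat q}$, with $\hat q=\int q\,\hat\psi^\dag\hat\psi\,dx$. This operator is the identity at $\tau=\pm t$. It preserves the boundary conditions because $q'(0,\tau)=0$. The new one-particle generator is $-(\partial_x-q')^2-\dot q-E_F$, whose Hermitian part is $h_\sigma+U-E_F$ with
\[
U=-\dot q-q'^2,\qquad|\partial_x^jU|\le Cr^{-1-j},\qquad U'(0)=0 .
\]
Let $\cE_\sigma[U]$ be the sum of $\lambda-E_F$ over the eigenvalues $\lambda\in\cO$ of $h_\sigma+U$, and write $r_0=r(0,\tau)$. Differentiating the norm of the transformed state gives
\begin{equation}
\ln\|e^{-tK_\da}e^{-tK_\ua}\|\le-\int_{-t}^t\big(\cE_{\sigma(\tau)}[U]-\cE_{\sigma(\tau)}[0]\big)\,d\tau+C .\label{eq:flow}
\end{equation}
The constant accounts for the term $\Lambda e^q\ket b\bra be^{-q}$ on the metastable branch. Both $q(x)-q(0)$ and $U(x)-U(0)$ are $O(x^2/r_0^2)$, $e^{|q(x)-q(0)|}\le C(1+x)$, and $b$ decays exponentially. This term is therefore within $O(r_0^{-2})$ in trace norm of $\Lambda$ times the projector on the bound state of $h_\ua+U$. That level is thus lifted above $E_F$, and the error is integrable in $\tau$.

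\emph{Energy estimate.} We claim that
\begin{equation}
\cE_\sigma[U]-\cE_\sigma[0]\ge\int_0^L\Big(\frac{k_F}\pi U-\frac{U^2}{4\pi k_F}\Big)dx+Q_\sigma U(0)-C\Big(\frac1{r_0^2}+\frac1L\Big),\qquad Q_\ua-Q_\da=\beta .\label{eq:en}
\end{equation}
Let $u$ solve $-u''+Uu=zu$ with $u(L)=0$ and $u'(L)=-1$. The eigenvalues are the zeros of $D(z)=u(0)$ for $\da$, and of $D(z)=-u'(0)-u(0)/a$ for $\ua$. The argument principle and an integration by parts give
\[
\cE_\sigma[U]=-\frac1\pi\,\mathrm{Im}\int_\Gamma\ln D(z)\,dz .
\]
The fixed path $\Gamma$ leaves $E_F$ vertically and reaches $z_-$ through the upper half plane. The sign of $D$ is chosen so that the logarithm is real at $z_-$.

On $\Gamma$, the function $\kappa(x)=\sqrt{U(x)-z}$ stays away from zero and has $\mathrm{Re}\,\kappa\ge0$. The Volterra estimate of Liouville-Green theory~\cite{olver} then provides solutions $\kappa^{-1/2}e^{\pm\int\kappa}$ whose values and derivatives have relative errors of order $\int(|U''|+U'^2)dx=O(r_0^{-2})$. With $\Phi=\int_0^L\kappa\,dx$, this gives
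\[
D=\frac{B_\sigma e^{\Phi}}{2\sqrt{\kappa(0)\kappa(L)}}\big[1+\varrho_\sigma e^{-2\Phi}+O(r_0^{-2})\big],
\]
where $B_\da=1$, $\varrho_\da=-1$, $B_\ua=\kappa(0)-1/a$, and $\varrho_\ua=(\kappa(0)+1/a)/B_\ua$. We treat the three factors in turn.

(i) The factor $e^\Phi$ contributes $-\frac2{3\pi}\int(E_F-U)^{3/2}dx$. Its expansion gives the integral in Eq.~\eqref{eq:en}, with an error of order $\int|U|^3dx=O(r_0^{-2})$.

(ii) The prefactor depends on $U$ only through $z-U(0)$. Its contribution changes by $Q_\sigma U(0)+O(r_0^{-2})$, where $-\pi Q_\sigma$ is the phase that the prefactor acquires from $z_-$ to $E_F$. Along this path $\kappa$ turns from the positive axis to $-ik_F$. It starts above $1/a$ on the ground-state branch and below $1/a$ on the metastable branch. In both cases the phase of $B_\ua$ changes by $-\pi\beta$.

(iii) On the vertical part $z=E_F+iy$, only the modulus of the bracket enters. It is at most $1+Ce^{-cLy}+Cr_0^{-2}$ with $c>0$, so its contribution is at least $-C(1/L+r_0^{-2})$. On the rest of $\Gamma$ the bracket is $1+O(r_0^{-2}+e^{-cL})$. For $U=0$ there is no error term, and $|\varrho_\sigma e^{-2\Phi}|\le e^{-cLy}$ on the vertical part. The bracket then contributes $O(1/L)$ in absolute value.

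This proves Eq.~\eqref{eq:en}. For $U=0$, deforming $\Gamma$ to the real axis also gives $\cE_\ua-\cE_\da=-\int_\cO\xi\,dE+O(1/L)=E_*+O(1/L)$. Here $\xi(E)=-\arg B_\ua(E+i0)/\pi$, normalized by $\xi(z_-)=0$, and $\xi(E_F)=\beta$.

\emph{Conclusion.} Insert Eq.~\eqref{eq:en} into Eq.~\eqref{eq:flow}. The error terms have bounded integrals, as does $\int(U^2-\dot q^2)dx$. The term $\int\dot q\,dx$ is a total time derivative. What remains is
\[
\frac{k_F}\pi\iint\Big(q'^2+\frac{\dot q^2}{v_F^2}\Big)dx\,d\tau+(Q_\ua-Q_\da)\,q(0,0)=\frac{\beta^2}2\ln R-\beta^2\ln R+O(1),
\]
which proves Lemma 1. $\square$

A field operator smeared with a function $f$ supported in $x\ge R$ commutes with $e^{\hat q}$ and has norm $\|f\|$. Inserting such operators at any times therefore multiplies the bound only by the product of their norms.

\section{Spin-flip weights in a finite sphere}

We first prove Lemma 2 in a sphere of radius $L_1\simeq Mv_FT$, with $k_FL_1/\pi$ a half-integer, taking $T\to\infty$ before $M\to\infty$. The level spacing at $E_F$ is $w=\pi v_F/L_1$.

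The ingredients have a long history. Cauchy determinants were used for edge amplitudes in Ref.~\cite{ot}, and by Gebert~\cite{gebert} to prove the overlap exponent for the present interaction. Barnes functions are familiar from the Fisher-Hartwig approach~\cite{ggm}, and the relation of particle-hole matrix elements to vertex operators is developed in Ref.~\cite{km}. We derive what is needed.

Let $(\mu_n,\varphi_n)$ and $(\lambda_m,\chi_m)$ be the eigenvalues and eigenfunctions of $h_\da$ and of the unmodified $h_\ua$. Choose $c_n=\varphi_n'(0)>0$ and $d_m=\chi_m(0)>0$. Green's identity gives
\begin{equation}
\langle\varphi_n|\chi_m\rangle=\frac{c_nd_m}{\mu_n-\lambda_m}.\label{eq:cauchy}
\end{equation}
The overlap $O_{IJ}$ of Slater determinants with occupied sets $I$ and $J$ is therefore a Cauchy determinant.

\emph{Overlap of the two seas.} With $\kappa=\sqrt{-z}$, the function $\kappa\coth\kappa L_1-1/a$ is proportional to $\prod_n(1-z/\lambda_n)/(1-z/\mu_n)$. Up to signs, its residues are $c_n^2$ and those of its inverse are $d_m^2$. Cauchy's formula then gives
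\[
|O_{IJ}|^2=\frac{\prod_{i\in I,j\notin J}|\mu_i-\lambda_j|\;\prod_{i\notin I,j\in J}|\mu_i-\lambda_j|}{\prod_{i\in I,i'\notin I}|\mu_i-\mu_{i'}|\;\prod_{j\in J,j'\notin J}|\lambda_j-\lambda_{j'}|},
\]
where all indices are cut off at a common value that is sent to infinity. For the two seas $I=\{1,\dots,N\}$ and $J=I+\nu$, with $\nu=0$ on the ground-state branch and $\nu=1$ on the metastable branch. The product is then one of cross ratios, and
\[
\ln|O|^2=-\int_\cO dE\int_{\mathbb R\setminus\cO}dE'\,\frac{\xi_L(E)\xi_L(E')}{(E-E')^2},\qquad\xi_L(E)=\#\{\lambda_m<E\}-\#\{\mu_n<E\}-\nu .
\]
In this formula the upper end of $\cO$ is placed in the gap between the occupied and the empty levels.

Split the integral at $|E-E'|=\eta$. Since $\xi_L$ converges weakly to $\xi$, the outer part tends to the same integral with $\xi$ in place of $\xi_L$. We call this limit $-Y(\eta)$. In the inner part there are $l$ pairs of levels at separation $l\le\eta/w$. Each pair contributes $\ln(1-\beta^2/l^2)+O(w/l)$, so the errors add up to $O(\eta)$. Using
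\[
G(1+\beta)G(1-\beta)=e^{-(1+\gamma)\beta^2}\prod_{l\ge1}(1-\beta^2/l^2)^le^{\beta^2/l}
\]
and letting $\eta\to0$ after $w\to0$, we find
\begin{equation}
w^{-\beta^2}|O|^2\to G(1+\beta)G(1-\beta)\,e^{-A},\qquad A=\lim_{\eta\to0}[Y(\eta)+\beta^2\ln\eta]-\beta^2 .\label{eq:O}
\end{equation}

\emph{Evaluation of $A$.} Let $\xi_1$ be the restriction of $\xi$ to $\cO$, and $\xi_2=\xi-\xi_1$. Two integrations by parts give $A=\iint d\xi_1(E)\,d\xi_2(E')\ln|E-E'|$, where the term that pairs the two jumps at $E_F$ is omitted. At unitarity $\xi=\frac12$ for $E>0$, and $A=\frac14\ln E_F$.

Otherwise we use $\zeta=\xi(E)$ as the variable for $E>0$, so that $E=\tan^2(\pi\zeta)/a^2$. With $S_0(\zeta)=\ln|2\sin\pi\zeta|$ and $X(\zeta)=\ln|2\cos\pi\zeta|$,
\[
\ln|E-E'|=\ln(4/a^2)+S_0(\zeta-\zeta')+S_0(\zeta+\zeta')-2X(\zeta)-2X(\zeta').
\]
The functions $S_0$ and $X$ have zero mean, so the average of this expression over a period of $\zeta$ is $\ln(E'-E_b)$. The unit jump of $\xi$ at $E_b$ thus counts as one full period of $\zeta$. On every branch we may therefore use the oriented measures
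\[
d\xi_1=d\zeta|_0^\beta-\beta\delta_\beta,\qquad d\xi_2=\beta\delta_\beta+d\zeta|_\beta^{1/2}.
\]
Let $S_1$ and $S_2$ be the successive primitives of $S_0$ that vanish at zero. The function $S_1$ is odd and periodic. Up to a constant, which drops out because $d\xi_1$ has zero mass, the $\zeta'$ integral gives
\[
\beta[S_0(\beta+\zeta)+S_0(\beta-\zeta)]-S_1(\beta+\zeta)-S_1(\beta-\zeta)-X(\zeta).
\]
The omitted term is $-\beta^2[\ln4E_F-S_0(2\beta)+S_0(0)]$, and its removal cancels the divergent $S_0(0)$. The $\zeta$ integral then yields
\[
A-\beta^2\ln4E_F=-2\beta^2S_0(2\beta)+2\beta S_1(2\beta)-S_2(2\beta)+\beta X(\beta)-\int_0^\beta X\,d\zeta .
\]
The right-hand side vanishes at $\beta=0$ and has derivative $-g(\beta)$. It is regular at $\beta=\frac12$, where it reproduces the unitary value. Equation~\eqref{eq:O} therefore states that $|O|^2\simeq(w/\omega_c)^{\beta^2}$, with $\omega_c$ given by Eq.~\eqref{eq:wc}.

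\emph{Excited states.} Relabel the levels so that both seas occupy the indices $n\le0$, and let $I$ and $J$ contain finitely many particle-hole pairs. Moving a particle from $h$ to $p$ in $I$ multiplies the Cauchy determinant by $c_p/c_h\to1$, by finitely many factors from levels near $E_F$, and by
\[
\prod_j\frac{(\mu_p-\mu_j)(\mu_h-\lambda_j)}{(\mu_h-\mu_j)(\mu_p-\lambda_j)} .
\]
The factors in this product are $1+O(j^{-2})$ uniformly in $w$, except for that of an occupied bound state, which is $1+O(w)$. Moves in $J$ are analogous. By dominated convergence, $O_{IJ}/O$ tends to the corresponding ratio $\cV_{IJ}$ for the equally spaced matrix $1/(n-m+\beta)$.

To identify $\cV$, let $\rho_l=\sum_na^\dag_{n+l}a_n$ for $l\ne0$, and consider
\[
\Xi(z)=\prod_{i\in I}\frac{z+l-i-\beta}{z-i-\beta}\prod_{j\in J}\frac{z-j}{z+l-j}.
\]
With the two products taken together, this telescopes to a rational function $1+l\beta/z+O(z^{-2})$. By Cauchy's formula, its residues at $z=i+\beta$ sum to $l(\rho_{-l}\cV)_{IJ}/\cV_{IJ}$, and those at $z=j-l$ sum to $-l(\cV\rho_{-l})_{IJ}/\cV_{IJ}$. Hence $[\rho_{-l},\cV]=\beta\cV$.

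The $\rho_l$ obey $[\rho_{-l},\rho_l]=l$ and generate all particle-hole states from the sea~\cite{haldane}. The commutator therefore determines
\[
\cV=\exp\Big(\beta\sum_{l>0}\rho_l/l\Big)\exp\Big(-\beta\sum_{l>0}\rho_{-l}/l\Big).
\]
On these states $K_\sigma/w$ tends to $\sum_{l>0}\rho_l\rho_{-l}$, apart from a bounded additive constant.

\emph{Summation.} In each interval of $W$, of length $t$, write $e^{-tK}=e^{-tK/4}e^{-tK/2}e^{-tK/4}$ and restrict the middle factor to $K\le n_0w$. Lemma 1, applied to the outer factors, shows that this changes $T^{2n\alpha}W$ by an amount that vanishes as $n_0\to\infty$, uniformly in $T$. Finitely many intermediate states remain, and we may take the limit term by term. Normal ordering the vertex operators gives
\begin{equation}
(\omega_cT)^{2n\alpha}W_{L_1}=e^{O(1/M)}\prod_{i<j}\Big(\frac{1-e^{-wT|s_i-s_j|}}{wT}\Big)^{2\alpha(-1)^{i+j}}+o(1).\label{eq:box}
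\end{equation}
Since $wT\to\pi/M$, this tends to Eq.~\eqref{eq:L2} as $M\to\infty$.

\section{Thermodynamic limit}

We now compare $L_1$ with an arbitrary larger radius $L$. Choose a window $[0,T_0]$, with $T_0\propto T$, that has all flips in its interior. Put $R=v_FT_0$ and take $L_1\ge4R$. On the metastable branch we truncate $b$ at $x=R$, which causes errors exponentially small in $T$. The perturbation $V(\tau)=h_{\sigma(\tau)}-h_\da$ is then supported in $x\le R$ and is the same in both spheres.

By Wick's theorem, $W_L$ equals $\mathcal A_L=\det(1+V\cG_L)$ times the normalization $e^{(\cE_\ua-\cE_\da)t_\ua}$. Here $\cG_L=(\partial_\tau+h_\da-E_F)^{-1}$, and $t_\ua$ is the time spent in $\ua$. The normalizations in the two spheres agree up to a factor $e^{O(1/M)}$. For $x,x'\le L_1$, the explicit resolvents give
\[
\cG_L-\cG_{L_1}=\int\frac{dy}{2\pi}\,p(y)\sinh\kappa x\,\sinh\kappa x'\,e^{-iy(\tau-\tau')},\qquad p=\frac{\coth\kappa L_1-\coth\kappa L}{\kappa},\qquad\kappa=\sqrt{-E_F-iy}.
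\]
Because $k_FL/\pi$ and $k_FL_1/\pi$ are half-integers, $|p|\le Ce^{-2L_1\mathrm{Re}\,\kappa}$.

Let $\theta(x)$ be a smooth cutoff that falls from one to zero on $[R,2R]$, and define the sources
\[
j_y^\pm=(\pm\partial_\tau+h_\da-E_F)\big[\theta(x)\,1_{[0,T_0]}(\tau)\,e^{\mp iy\tau}\sinh\kappa x\big].
\]
Without the cutoffs the bracket solves the homogeneous equation. Hence $j^\pm_y$ is supported at $\tau=0$, at $\tau=T_0$, and in $x\ge R$. It satisfies
\[
\int\|j^\pm_y(\tau)\|\,d\tau\le C(1+|\kappa|)\sqrt T\,e^{2R\,\mathrm{Re}\,\kappa}.
\]
Let $\cG^V$ be the Green function in the small sphere in the presence of $V$. The $T$ matrix $V-V\cG^VV$, taken between the functions $e^{\pm iy\tau}\sinh\kappa x$, equals $j^-(\cG_{L_1}-\cG^V)j^+$. Fredholm's expansion in $\cG_L-\cG_{L_1}$ therefore reads
\begin{equation}
\mathcal A_L=\sum_{k\ge0}\frac1{k!}\int\prod_{i=1}^k\frac{p(y_i)\,dy_i}{2\pi}\;\mathcal A_{L_1}\det\big[j^-_{y_i}(\cG_{L_1}-\cG^V)j^+_{y_{i'}}\big]_{i,i'\le k}.\label{eq:fred}
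\end{equation}
This is an identity of Dyson series for bounded $V$. It extends to the contact interaction, which is a norm-resolvent limit of square wells.

Expand the determinant into at most $4^k$ products of a minor of $\cG_{L_1}$ and a complementary minor of $\cG^V$. The former is a time-ordered vacuum expectation value of smeared fields, so it is bounded by the product of their norms. The latter, multiplied by $\mathcal A_{L_1}$, is the amplitude of the spin path with such fields inserted. The sources avoid the regions in which the gauge functions of the flips are nonzero. By the remark after the proof of Lemma 1, the normalized amplitude is at most $CT^{-2n\alpha}$ times the product of the norms.

The terms with $k\ge1$ in Eq.~\eqref{eq:fred} thus contribute at most
\[
CT^{-2n\alpha}\Big[\exp\Big(CT\int(1+|\kappa|)^2e^{-L_1\mathrm{Re}\,\kappa}\,dy\Big)-1\Big]=O(T^{-2n\alpha}/M)
\]
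to $W_L$, where we used $\mathrm{Re}\,\kappa\ge c\min(|y|,|y|^{1/2})$. Together with Eq.~\eqref{eq:box}, this proves Lemma 2. $\square$

\section{Decoupling of the bound state}

On the metastable branch $\alpha<1/8$. Let $K_c=\sum_{m\ge2}e_mf_m^\dag f_m$ be the excitation energy of the continuum levels of $h_\ua$. Here $e_m=|\lambda_m-E_F|$, and $f_m$ annihilates a particle or a hole. Let $n_b$ be the occupation of the bound state. The $\ua$ block of $\tilde H$ is $K_c+E_Fn_b+\epsilon_L$, while that of $H$ is $K_c-\omega_0n_b+\epsilon_L$. We must control transitions to states with $n_b=1$ and $K_c\approx\omega_0$. Set $\eta=T^{-1/2}$, and let $\Pi_\omega$ project on $|K_c-\omega|\le\eta$.

\emph{Spectral weight.} We claim that every unit vector $\phi$ in the spectral subspace $K_\da\le\eta$ satisfies
\begin{equation}
\|\Pi_\omega\phi\|^2\le C\eta\ln^2\eta,\qquad\omega_0/2\le\omega\le2\omega_0 .\label{eq:holder}
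\end{equation}
In the spirit of Minnhagen's equation for edge spectra~\cite{minnhagen}, we start from
\[
(\omega-\eta)\|\Pi_\omega\phi\|^2\le\bra\phi K_c\Pi_\omega\ket\phi=\sum_me_m\|\Pi_{\omega-e_m}f_m\phi\|^2 .
\]
Only $e_m\le\omega+\eta$ contribute.

For the modes with $e_m\le2\eta$, use the function $Z(e)=\eta^2e/(e^2+\eta^2)$. The resolvents of $h_\ua$ and $h_\da$ differ by an operator of rank one. Hence $Z(h_\ua-E_F)-Z(h_\da-E_F)$ has trace norm at most $2\eta$. The second quantizations of these two operators, each measured from its minimum, then differ by at most $4\eta$ in norm. The $\da$ operator is bounded by $K_\da$, and $Z(e_m)\ge e_m/5$. These modes thus contribute at most $25\eta$.

For particle modes with $e_m>2\eta$, note that $\phi$ contains no $\da$ particles above $E_F+\eta$. By Eq.~\eqref{eq:cauchy},
\[
f_m\phi=d_m\,v(e_m),\qquad v(e)=\sum_{\mu_n\le E_F+\eta}\frac{c_n\,a_n\phi}{\mu_n-E_F-e},\qquad\|v\|\le Ce^{-1/2},\qquad\|v'\|\le Ce^{-3/2},
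\]
where we used $c_n^2=2\mu_n/L$. The hole modes have the same form, with $a_n^\dag$ and a sum over $\mu_n\ge E_F-\eta$.

We have $d_m^2\le C\lambda_m/L$, and the levels are at least $c\sqrt{\lambda_m}/L$ apart. The sum of $d_m^2$ over an energy window of width $2\eta$ is therefore $O(\eta)$, which gives the operator inequality
\[
\sum_{e_m\le e}d_m^2\,e_m\,\Pi_{\omega-e_m}\le C\eta e .
\]
Write $v(e_m)=v(e_{\max})-\int_{e_m}^{e_{\max}}v'\,de$, where $e_{\max}=O(1)$ is the upper end of the range. Minkowski's inequality yields
\[
\Big(\sum_md_m^2e_m\|\Pi_{\omega-e_m}v(e_m)\|^2\Big)^{1/2}\le C\sqrt\eta\,\Big(1+\int_{2\eta}^{e_{\max}}\frac{de}e\Big).
\]
This proves Eq.~\eqref{eq:holder}. Summing over windows, the resolvent $\cR=(K_c-\omega_0+\epsilon_L-i\eta)^{-1}$ obeys $\|\eta\cR\phi\|^2\le C\eta\ln^2\eta$.

\emph{Comparison of the dynamics.} Let $\psi(t)=e^{-i\tilde Ht}e^{-\delta T\tilde H}\Psi$, with spin components $\psi_\da$ and $\psi_\ua$. By Eq.~\eqref{eq:form}, at all times $\|\tilde H\psi\|$, $\bra{\psi_\da}K_\da\ket{\psi_\da}$, and $\|n_b\psi_\ua\|^2$ are $O(1/T)$, with constants that depend on $\delta$. The part of $\psi_\da$ with $K_\da>\eta$ then has squared norm $O(1/\eta T)=O(\eta)$. Consequently $\|\eta\cR\psi_\da\|\le CT^{-1/4}\ln T$.

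Define a corrected state by
\[
\psi'_\da=\psi_\da,\qquad\psi'_\ua=(1-n_b)\psi_\ua-\Omega_0\cR\,n_b\psi_\da .
\]
It satisfies $\|\psi'-\psi\|\le C(T^{-1/2}+\Omega_0/\eta)\to0$. Direct substitution shows that $(i\partial_t-H)\psi'$ has the components
\[
\da:\quad\Omega_0n_b\psi_\ua+\Omega_0^2\cR\,n_b\psi_\da,\qquad\qquad\ua:\quad\Omega_0\cR\,n_b\big[i\eta\psi_\da-(\tilde H\psi)_\da\big].
\]
Since $\Omega_0\propto T^{\alpha-1}$ and $\|\cR\|\le T^{1/2}$, its norm is $O(T^{\alpha-5/4}\ln T)$. By Duhamel's formula, the error accumulated up to times of order $T^{9/8}$ is $O(T^{\alpha-1/8}\ln T)$, which tends to zero. Finally, Eq.~\eqref{eq:tight} allows us to let $\delta\to0$. This proves Lemma 3. $\square$

\end{document}
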